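# Singularities of areas of ε-neighborhoods and Minkowski measurability of lattice self-similar sets in the plane

Claude

*Autonomous unpublished manuscript*

## Summary

A conjecture going back to Lapidus states that a lattice self-similar set of noninteger dimension, satisfying the open set condition, is not Minkowski measurable. This is a theorem on the real line. In the plane it has been known under the pluriphase condition, which requires piecewise polynomial areas, and for particular families of sets.

We prove the conjecture in the plane for all totally disconnected sets, all connected sets without holes, all connected sets with finite overlaps, and all sets of finite type. For planar sets of dimension at most one, we characterize Minkowski measurability completely. The method is to read the geometry of a set from the singularities of the second derivative of the area of its ε-neighborhoods.

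We do not settle the planar conjecture in full generality. We show that the distance function of a counterexample would have no necks inside the open set, and that the values of its local maxima would be dense modulo the lattice.

**Keywords:** ε-neighborhoods, Minkowski content, self-similar sets, lattice case, distance function.

## 1. Introduction

### 1.1 Motivation

Lapidus [12, Conjecture 3] conjectured that, under the open set condition, a self-similar set in $\mathbb R^d$ of dimension $D\in(d-1,d)$ is Minkowski measurable exactly when it is nonlattice. Gatzouras [5] proved that nonlattice sets of any dimension are measurable. The converse is usually asked for all noninteger $D$, see [5, 9].

On the line, the converse was completed by Kombrink and Winter [10], following Lapidus, Falconer and van Frankenhuijsen [12, 2, 13]. For $d\ge2$, the most general result we know is that of Kombrink, Pearse and Winter [9], which extends [1, 15]. It assumes that the volume of the ε-neighborhood inside a generator is piecewise polynomial. Cantor dusts already fail this assumption for their natural generator, and Freiberg and Lippold [3, 4] treated families of them by explicit computation. Tube formulas for Koch curves are given in [14, 7]. We know of no earlier general theorem for planar Cantor sets or for planar self-similar arcs.

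Our starting point is an idea from Resman's thesis [18, Sections 4.3.1 and 4.5.1]. For an orbit of a parabolic germ, the second derivative of the measure of the ε-neighborhood is unbounded at each radius where two discs touch. These singularities cannot be hidden by the other terms, and the orbit can be recovered from them. We apply this idea to lattice self-similar sets. For them, Minkowski measurability forces the rescaled area to be an exact power of $\varepsilon$, so every singularity has to cancel.

Related arguments appear in two of the works above. Kombrink and Winter use jumps of the first derivative on the line. Freiberg and Lippold [4] use a failure of $C^2$ regularity at a local maximum of the distance function. For a general planar set, the singular radii may be dense and the singularities have both signs. Most of our work goes into controlling their sum.

### 1.2 Overview

The main results are stated in Section 2. In Section 3 we derive necessary conditions for Minkowski measurability, and in Section 4 we apply them to the classes listed in the Summary. Auxiliary statements are proved in Section 5.

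### 1.3 Main definitions and notations

Let $F\subset\mathbb R^2$ be compact. We write $\delta_F(x)=\operatorname{dist}(x,F)$ and call this number the *radius* of $x$. We put $F_\varepsilon=\{\delta_F\le\varepsilon\}$ and denote area by $A(\cdot)$. A *hole* of $F$ is a bounded component of $\mathbb R^2\setminus F$. Its *inradius* is the maximum of $\delta_F$ on it.

For $x\notin F$, let $\Pi_F(x)$ be the set of nearest points. Let $\alpha(x)$ be the angle of the shortest arc of the circle $\partial B(x,\delta_F(x))$ containing $\Pi_F(x)$. We call $x$

- *regular* if $\alpha(x)<\pi$,
- a *neck* if $\alpha(x)=\pi$,
- a *peak* if $\alpha(x)>\pi$ (a "hole point" in [4]).

A regular point is a *corner* if it has exactly two nearest points, and a *junction* if it has more. At regular points we put $T=\tan(\alpha/2)$.

The function $\alpha$ is upper semicontinuous. Near a regular point, $\delta_F$ increases at a uniform rate in some fixed direction. Near a peak $x$, we have $\delta_F(y)\le\delta_F(x)-c|y-x|$. On the other hand, $\delta_F(x)^2\le\delta_F(y)^2+|x-y|^2$ whenever $y$ is not regular. Hence peaks are isolated among the nonregular points.

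Let $K$ be the attractor of contracting similarities $S_1,\dots,S_N$ of $\mathbb R^2$, $N\ge2$, with ratios $r_i$. **We always assume the open set condition.** By Schief [19], there is a bounded open set $O$ meeting $K$ such that the $S_iO$ are disjoint subsets of $O$. The dimension $D$ is given by $\sum r_i^D=1$. The set $K$ is *Minkowski measurable* if $\varepsilon^{D-2}A(K_\varepsilon)$ has a positive finite limit as $\varepsilon\to0$. It is *lattice* if $r_i=r^{\ell_i}$ for some $r\in(0,1)$ and positive integers $\ell_i$. We take $\gcd(\ell_i)=1$.

For a word $w$, let $S_w$ be the corresponding composition, $r_w$ its ratio, $R_w$ its orthogonal part, and $K_w=S_wK$. For $0<s<1$, let $W(s)$ be the set of minimal words with $r_w\le s$. The following facts are standard [8]:

- The pieces $K_w$, $w\in W(s)$, cover $K$, and there are at most $Cs^{-D}$ of them.
- A disc of radius $\Lambda s$ meets at most $C_\Lambda$ of these pieces.
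- $K\cap S_wO=S_w(K\cap O)$.

We call a point *inner* if it belongs to the open set
$$U=\{x:\ 0<\delta_K(x)<\operatorname{dist}(x,\mathbb R^2\setminus O)\}.$$
By the last fact, $S_wU\subset U$, and
$$\delta_K(S_wx)=r_w\delta_K(x),\qquad \Pi_K(S_wx)=S_w\Pi_K(x),\qquad x\in U.\tag{1.1}$$

Finally, a lattice set is of *finite type* if there are only finitely many maps $S_v^{-1}S_w$ with $v,w\in W(r^j)$, $j\ge1$, and $K_v\cap K_w\neq\emptyset$.

## 2. Main results

If $D$ equals the dimension of the affine hull of $K$, then $K$ is Minkowski measurable [9, Theorem 1.1]. We therefore exclude this case.

**Theorem 2.1 (Nonmeasurability of planar lattice sets).** *Let $K\subset\mathbb R^2$ be a lattice self-similar set with $D<\dim\operatorname{aff}K$. Then $K$ is not Minkowski measurable in each of the following cases:*

1. *$D\le1$;*
2. *$K$ is totally disconnected;*
3. *$K$ is connected, and the numbers $r^j\rho$, where $j\in\mathbb Z$ and $\rho$ is the inradius of a hole, are not dense in $(0,\infty)$; in particular, $K$ is connected and has no holes;*
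4. *$K$ is connected, and $K_i\cap K_j$ is finite for all $i\ne j$;*
5. *$K$ is of finite type.*

Together with the theorem of Gatzouras, this gives the following characterization.

**Corollary 2.2 (The lattice/nonlattice dichotomy).** *Let $K\subset\mathbb R^2$ be self-similar. Suppose that $D\le1$, or that $K$ is totally disconnected, or that $K$ is connected and has no holes or has finite overlaps. Then $K$ is Minkowski measurable if and only if it is nonlattice or $D=\dim\operatorname{aff}K$.*

The case $D=1$ confirms, in the plane, the suggestion made after Theorem 1.1 in [9]: a lattice set of integer dimension is measurable only if it has full dimension in its affine hull.

**Example 2.3.** Corollary 2.2 applies to all strongly separated sets, and so to the dusts of [3, 4] for all values of their parameters. It also applies to all self-similar arcs and dendrites, including the Koch curves. No condition is imposed on the rotations.

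Theorem 2.1 follows from a statement about arbitrary planar lattice sets.

**Theorem 2.4 (Necessary conditions for measurability).** *Let $K\subset\mathbb R^2$ be a Minkowski measurable lattice self-similar set with $D<\dim\operatorname{aff}K$. Then:*

*(a) no inner point is a neck;*

*(b) $K$ is not totally disconnected, and $D>1$;*

*(c) the numbers $r^j\delta_K(x)$, where $j\in\mathbb Z$ and $x$ is an inner peak, are dense in $(0,\infty)$.*

## 3. Proof of the necessary conditions

Throughout this section, $K$ satisfies the assumptions of Theorem 2.4, and $M$ is its Minkowski content. In particular, $D<2$.

*Overview of the proof.*

*Step 1.* We express the second derivative of the area through a positive measure. Positivity prevents the singularity of a neck from cancelling. This gives (a) and (b).

*Step 2.* We suppose that an interval of radii is free of peaks. We show that, at suitable scales, the complement of $K$ has no long channels with almost parallel sides.

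*Step 3.* We show that the jump of the second derivative caused by a junction cannot cancel. Thus the interval is also free of junctions.

*Step 4.* The corners then obey an explicit differential equation, which is incompatible with an exact power law.

### 3.1 The second derivative of the area and absence of necks

The following estimates are of a standard kind, compare [5]. The proof is in Section 5.

**Proposition 3.1 (Renewal estimates).** *There is $\gamma\in(0,1]$ such that:*

*(i) for $\Lambda\geq 1$ and $s<1$, the set $\{x:\delta_K(x)\le\Lambda s,\ \operatorname{dist}(x,\mathbb R^2\setminus O)\le\Lambda s\}$ can be covered by $C_\Lambda s^{\gamma-D}$ discs of radius $s$;*

*(ii) for large $n$, at least $cr^{-nD}$ words satisfy $r_w=r^n$;*

*(iii) $A(K_\varepsilon)=M\varepsilon^{2-D}(1+O(\varepsilon^\gamma))$.*

For compact $F$, the function
$$u_F(x)=\tfrac12\big(|x|^2-\delta_F(x)^2\big)=\max_{a\in F}\big(x\cdot a-\tfrac12|a|^2\big)$$
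is convex. Hence $\mu_F=\Delta u_F$ is a positive measure. This is a form of the Kneser property, see [20]. The measure is determined locally by $\delta_F$ and scales like area. For compactly supported Lipschitz $\chi$, integration by parts gives
$$\int\chi\,d\mu_F=\int(2\chi+\delta_F\nabla\delta_F\cdot\nabla\chi)\,dx.$$
In particular,
$$\mu_F(B(x,\rho))\le C\rho\,(\rho+\delta_F(x)).\tag{3.1}$$
Taking $\chi=\varphi\circ\delta_F$ with $\varphi\in C_c^\infty(0,\infty)$, we get
$$\int\varphi(\delta_F)\,d\mu_F=-\int(3\varphi'+\varepsilon\varphi'')A(F_\varepsilon)\,d\varepsilon.$$

From now on we put
$$F=F^{(n)}=r^{-n}K,\qquad \omega=r^{nD},\qquad q=r^\gamma,\qquad m=MD(2-D)>0.$$
By Proposition 3.1(iii), for $\varphi$ supported in a fixed compact subinterval of $(0,\infty)$,
$$\omega\int\varphi(\delta_F)\,d\mu_F=m\int\varphi\,\varepsilon^{1-D}d\varepsilon+O(q^n\|\varphi\|_{C^2}).\tag{3.2}$$

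**Lemma 3.2 (Bound on the angles).** *If $x\in U$ is not a peak, then $\pi-\alpha(x)\ge c\,\delta_K(x)^D$.*

*Proof.* The sets $r^{-n}S_wU$ with $r_w=r^n$ are disjoint isometric copies of $U$. We use (1.1), Proposition 3.1(ii) and the positivity of $\mu_F$ in (3.2), and let $n\to\infty$. For every interval $I$ we obtain
$$\mu_K(U\cap\{\delta_K\in I\})\le C\int_I\varepsilon^{1-D}d\varepsilon.\tag{3.3}$$

Let $\rho=\delta_K(x)$. Choose coordinates so that $x=0$ and the shortest arc containing $\Pi_K(0)$ has midpoint $(-\rho,0)$. As $t\to0$, the functions $(u_K(ty)-u_K(0))/t$ converge locally uniformly to $\max_{a\in\Pi_K(0)}y\cdot a$. For $y_1>0$, this limit equals
$$-\rho y_1\cos(\alpha/2)+\rho|y_2|\sin(\alpha/2).$$
Let $Y=(0,1)\times(-\lambda,\lambda)$. Weak convergence of the Laplacians gives $\mu_K(tY)\ge(2\rho\sin(\alpha/2)-o(1))t$. On $tY$, the values of $\delta_K$ lie in an interval of length $(\cos(\alpha/2)+\lambda+o(1))t$. Applying (3.3), and letting $t\to0$ and then $\lambda\to0$, we get $\sin(\alpha/2)\le C\rho^{-D}\cos(\alpha/2)$. ∎

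*Proof of Theorem 2.4(a) and (b).* Part (a) is contained in Lemma 3.2.

Suppose that $K$ is totally disconnected. Take $z\in K\cap O$ and a nearby point $z'\neq z$ of $K$. There is a relatively open and closed set $K'\subset K$, of diameter less than $|z-z'|$, containing $z$. The midpoint of a shortest segment between $K'$ and $K\setminus K'$ has the two endpoints as its only nearest points. It is a neck, and it is inner if $|z-z'|$ is small. This contradicts (a).

Thus $K$ contains a nontrivial continuum, and $D\ge1$. If $D=1$, we argue as in Mattila [17]. Since $\mathcal H^1(K)<\infty$, the set $K$ contains a rectifiable arc. At almost every point $z$ of the arc, the arc has a tangent and the rest of $K$ has density zero. Also, $\mathcal H^1(K\cap B(y,s))\ge cs$ for $y\in K$ and $s<1$. It follows that $K\cap B(z,s)$ lies within $o(s)$ of the tangent. This set contains a copy of $K$ of size comparable to $s$. So $K$ lies in a line, contrary to $D<\dim\operatorname{aff}K$. ∎

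### 3.2 Flat contacts and channels

We now know that $1<D<2$. For the rest of Section 3, **we suppose that (c) fails**. Then there is an open interval $J'$, with closure in $(0,1)$, such that no inner peak has radius in $\bigcup_jr^jJ'$. Let $J\subset J'$ be any compact interval. Constants may depend on $J$ and $J'$, but not on $n$.

We put
$$\Omega=\Omega^{(n)}=\{x\in r^{-n}U:\ \delta_F(x)\in J'\},\qquad d(x)=\operatorname{dist}\big(x,\{\delta_F\in J'\}\setminus\Omega\big).$$
All points of $\Omega$ are regular. By Lemma 3.2, for large $n$,
$$\pi-\alpha\ge r^{2n}\quad\text{on }\Omega.\tag{3.4}$$
By Proposition 3.1(i), the set $\{d\le4\}$ is covered by $Cq^n/\omega$ unit discs. Therefore, by (3.1),
$$\omega\,\mu_F(\{d\le4\})\le Cq^n.\tag{3.5}$$

A *contact pair of radius $\rho$* is a pair $(a,\nu)$, with $a\in K$ and $|\nu|=1$, such that the open disc $B(a+\rho\nu,\rho)$ misses $K$. A set is *$s$-connected* if any two of its points are joined in it by a finite chain with steps at most $s$. The next two propositions are proved in Section 5.

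**Proposition 3.3 (Flat contacts).** *There are $\kappa\in(0,1/4)$ and a finite set $\mathcal N$ of unit vectors with the following property. Let $s\le\kappa$, and let $\mathcal E$ be a set of contact pairs of radius $s/\kappa$. Suppose that their normals differ by at most $\kappa$, and that their base points form a $\kappa s$-connected set of diameter at least $s$.*

*Then there is a base point $a_*$ such that, for every $(a,\nu)\in\mathcal E$ with $|a-a_*|\le\kappa s$, some $w\in W(s)$ satisfies the following: $a\in K_w$, $\nu\in R_w\mathcal N$, and $a$ lies on the supporting line of $K_w$ with outer normal $\nu$.*

Only boundedly many lines occur in this conclusion, since boundedly many pieces meet $B(a_*,s)$. When the proposition is applied to $F$ at a scale $s\ge r^n$, the resulting normals belong to
$$\mathcal N_n=\{R_w\nu:\ |w|\le2n,\ \nu\in\mathcal N\}.$$
Fix $\eta=\gamma^2/1000$. We call $n$ *good* if the angle between $\nu$ and $-\nu'$ lies outside $[r^{2n},r^{\eta n}]$ for all $\nu,\nu'\in\mathcal N_n$.

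**Proposition 3.4 (Good scales).** *We have $\#\mathcal N_n\le Cn^p$ for some $p$, and there are infinitely many good $n$.*

A *$\beta$-channel* is a finite sequence of triples $(x_j,a_j,b_j)$, with $x_j\in\Omega$ and $a_j,b_j\in\Pi_F(x_j)$, such that:

- the angles $\angle a_jx_jb_j$ are at least $\pi-3\beta$;
- the radii of the $x_j$ differ by at most $\beta$;
- $|a_{j+1}-a_j|\le3\beta$ and $|b_{j+1}-b_j|\le3\beta$.

**Lemma 3.5 (Channels are short).** *Let $n$ be good and large, and let $r^n\le\beta\le r^{\eta n}/3$. In every $\beta$-channel, the sets $\{a_j\}$, $\{b_j\}$ and $\{x_j\}$ have diameter at most $C\beta$.*

*Proof.* Since $|x_j-(a_j+b_j)/2|\le2\beta$, it suffices to consider $\{a_j\}$ and $\{b_j\}$. Suppose that one of them has diameter at least $s=\Lambda\beta$, where $\Lambda$ is a large constant. After passing to a run of consecutive indices, we may assume that both diameters are at most $2s$, and that $\operatorname{diam}\{a_j\}\ge s$. The normals on either side then vary by $O(s)$, which is less than $\kappa$.

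Apply Proposition 3.3 to the pairs $(a_j,\nu_j)$, where $\nu_j=(x_j-a_j)/\delta_F(x_j)$. We obtain a shorter run on which $\operatorname{diam}\{a_j\}\ge\kappa s/2$, and on which $\nu_j$ takes boundedly many values, all in $\mathcal N_n$. Consecutive values differ by $O(\beta)$. So $\nu_j$ varies by $O(\beta)$ on this run, with a constant independent of $\Lambda$.

Since $b_j=a_j+2\delta_F(x_j)\nu_j+O(\beta)$, the points $b_j$ of this run have diameter at least $\kappa s/4$, provided $\Lambda$ is large. We apply Proposition 3.3 to them at the scale $\kappa s/4$. For some $j$, both normals then belong to $\mathcal N_n$. By (3.4), their angle differs from $\pi$ by a number in $[r^{2n},3\beta]$. This is impossible for good $n$. ∎

### 3.3 Absence of junctions

We approximate $F$ by a finite subset $P$. It is always chosen after $n$, and as close to $F$ in the Hausdorff metric as needed. Then (3.2) and (3.5) hold for $P$ as well. Limits of nearest points in $P$ are nearest points in $F$. By compactness, all points with $d\ge1$ and $\delta_P\in J$ are therefore regular for $P$.

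The corners of $P$ lie on the edges of its Voronoi diagram. On the edge with nearest points $a,b$, put $h=|a-b|/2$, and use the radius $\varepsilon$ as parameter. Then $\sin(\alpha/2)=h/\varepsilon$, and the speed is $1/\cos(\alpha/2)$. The measure $\mu_P$ is the length measure on the edges with density $2h$. Hence
$$d\mu_P=2\varepsilon T\,d\varepsilon,\qquad \alpha'=-2T/\varepsilon.\tag{3.6}$$

At a regular vertex, the edges of consecutive nearest points arrive, and the edge of the two extreme nearest points leaves. The outgoing and incoming quantities satisfy
$$\alpha=\sum\alpha_i,\qquad h^2\ge\sum h_i^2.\tag{3.7}$$
The inequality holds because a triangle inscribed in an arc shorter than a semicircle is obtuse. Thus each corner has a forward *trajectory*, along which $h$ does not decrease. This is the flow studied by Lieutier [16].

Let $\psi=\min(1,\max(0,d-1))$ and $f(\alpha)=2\tan(\alpha/2)-\alpha$. The function $f$ is familiar from the classical formula for the length of parallel curves, see [6]. Summing over the corners of $P$ of radius $\varepsilon$, we define
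$$G(\varepsilon)=\omega\sum2\psi T,\qquad \Phi(\varepsilon)=\omega\sum\psi f(\alpha).$$

**Lemma 3.6 (Power laws for sums over corners).** *For smooth $\varphi$ supported in $J$,*
$$\int\varphi G=m\int\varphi\,\varepsilon^{-D}+O(q^n\|\varphi\|_{C^2}),\tag{3.8}$$
$$\int\varphi'\Phi=m(D-1)\int\varphi\,\varepsilon^{-D-1}+O(q^n\|\varphi\|_{C^3}).\tag{3.9}$$

*Proof.* Formula (3.8) follows from (3.2), (3.5) and (3.6). The function $\Theta=G-\Phi=\omega\sum\psi\alpha$ has no jumps, by (3.7). By (3.6), $\Theta'=-G/\varepsilon+e$, where $e$ comes from differentiating $\psi$ along the edges. Since $\alpha\le Ch$, we have
$$\int_J|e|\le C\omega\,\mu_P(\{d\le2\})\le Cq^n.$$
Hence $\int\varphi'\Phi=\int(\varphi'-\varphi/\varepsilon)G+O(q^n\|\varphi\|_\infty)$. Now (3.9) follows from (3.8). ∎

**Lemma 3.7 (Absence of junctions).** *No inner junction of $K$ has radius in $\bigcup_jr^jJ'$.*

*Proof.* Suppose that $x_0\in U$ is a junction of radius $r^\ell\varepsilon_0$, with $\varepsilon_0\in J'$. Take $J$ with $\varepsilon_0$ in its interior, and let $n$ be good and large.

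The points $r^{-n}S_wx_0$ with $r_w=r^{n-\ell}$ are junctions of $F$ of radius $\varepsilon_0$, at mutual distances at least $2\varepsilon_0$. By Proposition 3.1, at least $c/\omega$ of them satisfy $d\ge3$. We call these points *marked*. We include in $P$ the corresponding images of the two extreme nearest points of $x_0$ and of a fixed third one. Each marked point is then a vertex of $P$. By (3.7), $h^3-\sum h_i^3$ is bounded below there by a positive constant.

*Choice of a scale.* Fix a small $\tau>0$ and a large integer $i_0$. The constants below do not depend on them. For $1\le i\le i_0$, put
$$\beta_i=2^{-i}r^{2\eta n},\qquad t_i=\tau\beta_i^2.$$
Note that $q^nt_i^{-3}\to0$ as $n\to\infty$. We call a corner *$\beta$-sharp* if $\pi-\alpha\le\beta$.

By (3.8), there is a radius $\varepsilon'\in(\varepsilon_0,\varepsilon_0+t_{i_0})$, not that of a vertex, with $G(\varepsilon')\le C$. Let $n_i$ be the number of $2\beta_i$-sharp corners of radius $\varepsilon'$ with $\psi=1$. Summing a geometric series for each corner, we get
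$$\omega\sum_in_i/\beta_i\le CG(\varepsilon')\le C.$$
We fix $i$ with $\omega n_i\le C\beta_i/i_0$, and write $\beta=\beta_i$ and $t=t_i$.

*Trajectories are short.* Consider a trajectory starting in $\{d\ge3\}$, with radii in $[\varepsilon_0-t,\varepsilon_0+t]$. Until it becomes $\beta$-sharp, its speed is at most $C/\beta$, so it moves by at most $C\beta$. Afterwards it stays $2\beta$-sharp, because $1-h^2/\varepsilon^2$ can increase only by $C\tau\beta^2$. At each vertex its nearest points then change by at most $2\beta$.

By compactness, every triple $(x,a,b)$ on this part of the trajectory is uniformly close to a corresponding triple for $F$. So this part gives a $\beta$-channel. By Lemma 3.5, the whole trajectory has diameter at most $C\beta$. In particular, it never leaves $\{\psi=1\}$.

*Sharp corners contribute little.* For $\varepsilon\in I=(\varepsilon_0-t,\varepsilon_0)$, let $\Phi_0(\varepsilon)$ be the part of $\Phi(\varepsilon)$ coming from corners with $d\ge3$ that are not $\beta$-sharp. Every $\beta$-sharp corner with $d\ge3$ and radius in $I$ lies within $C\beta$ of one of the $n_i$ corners above. Using $f\le2T$, (3.1), (3.5) and (3.6), we obtain
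$$\int_I(\Phi-\Phi_0)\le Cq^n+C\omega n_i\beta\le Cq^n+\frac{Ct}{\tau i_0}.\tag{3.10}$$

*The jump survives.* Put $\hat f(y)=f(2\arcsin y)$, so that $f(\alpha)=\hat f(h/\varepsilon)$. Since $\hat f'(y)=2y^2(1-y^2)^{-3/2}$, we have
$$\hat f(y)=\sum_{j\ge1}c_jy^{2j+1}\ \text{ with all }c_j>0,\qquad \frac{y\hat f'(y)}{\hat f(y)}\le\frac3{1-y^2}.$$
If a corner of radius $\varepsilon\in I$ is not $\beta$-sharp, the second relation gives
$$\hat f\big(h/(\varepsilon+t)\big)\ge(1-C\tau)\hat f(h/\varepsilon).$$

Now follow the corners counted in $\Phi_0(\varepsilon)$, together with those leaving the marked vertices, up to the radius $\varepsilon+t$. By (3.7) and the power series, the sum of $\hat f(h/(\varepsilon+t))$ over these trajectories does not decrease at any vertex. At each marked vertex it increases by at least a positive constant. Therefore, for almost all $\varepsilon\in I$,
$$\Phi(\varepsilon+t)\ge(1-C\tau)\Phi_0(\varepsilon)+c_0,\qquad c_0>0.\tag{3.11}$$

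Let $\chi\ge0$ be a standard bump function on $I$ with integral one. By (3.8), $\int\chi\Phi\le C$. By (3.10) and (3.11),
$$\int\chi(\varepsilon)\big(\Phi(\varepsilon+t)-\Phi(\varepsilon)\big)d\varepsilon\ \ge\ c_0-C\tau-\frac C{\tau i_0}-o(1).$$
On the other hand, (3.9) with $\varphi'(\varepsilon)=\chi(\varepsilon-t)-\chi(\varepsilon)$ shows that the left side is $O(t+q^nt^{-3})=o(1)$. Choosing first $\tau$ small and then $i_0$ large, we get a contradiction. ∎

### 3.4 Motion of corners

By Lemma 3.7, every point of $\Omega$ has at most two nearest points in $F$.

**Lemma 3.8 (Equation for the angle of a corner).** *Every corner of $F$ in $\Omega$ lies on a locally unique $C^1$ curve $x(\varepsilon)$ of corners, parametrized by the radius, with speed $\sqrt{1+T^2}$. Along this curve, $\alpha$ is locally Lipschitz, and almost everywhere*
$$\varepsilon\alpha'=-kT,\qquad k=k(\varepsilon)\in\{0,1,2\}.\tag{3.12}$$

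*Moreover, there is $c_1\in(0,1)$ with the following property. On each compact piece of the curve of length at most $c_1$, there is a step function $\tilde k$, with values in $\{0,1,2\}$ and at most $Cn^p$ jumps, such that*
$$\int|k-\tilde k|\,T\,d\varepsilon\le Cn^pr^n.\tag{3.13}$$
*For given $n$, congruent motions of a corner and its nearest points have the same $\tilde k$.*

*Proof.* Let $a,b$ be the nearest points of the corner, and let $\nu_a,\nu_b$ be the unit vectors from them towards the corner. Locally $\delta_F=\min(\delta_a,\delta_b)$, where $\delta_a$ and $\delta_b$ are the distances to the parts of $F$ near $a$ and near $b$. Their gradients are close to the independent vectors $\nu_a$ and $\nu_b$. Hence $(\delta_a,\delta_b)$ is a local bi-Lipschitz homeomorphism. Define $x(\varepsilon)$ as the preimage of $(\varepsilon,\varepsilon)$.

Since there are no junctions, the nearest points $a(\varepsilon)$ and $b(\varepsilon)$ are unique on each side, and thus continuous. So $x'\cdot\nu_a=x'\cdot\nu_b=1$. Equivalently,
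$$x'=\nu_a+T\nu_a^\perp,$$
where $\nu_a^\perp$ is the unit vector orthogonal to $\nu_a$ on the side of $\nu_b$.

Let $\Gamma$ be the trace of $a(\cdot)$ over a compact interval on which $a$ and $\nu_a$ vary by less than a small constant. The empty discs give
$$(a'-a)\cdot\nu_a\le C|a'-a|^2,\qquad a,a'\in\Gamma.$$
Thus, in coordinates where $\nu_a$ is almost vertical, $\Gamma$ is a point or the graph of a Lipschitz function $g$ with $g''\le C$ as a distribution.

Consider a subarc of diameter $s$. Apply Proposition 3.3 to an interval of radii during which $a(\cdot)$ traverses this subarc. While $a(\cdot)$ is within $\kappa s$ of $a_*$, the normal $\nu_a$ is continuous and takes finitely many values, so it is constant. The point $a(\cdot)$ then stays on one line. Hence:

(∗) *Every subarc of diameter $s$ contains a segment of length $\kappa s$. Its normal is in $\mathcal N_n$ if $s\ge r^n$.*

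By (∗), the closed set where $g$ is not locally affine has no density points, so it has measure zero. Since $g''\le C$, it follows that $g$ is concave. Therefore $a(\varepsilon)$ is the projection of $x(\varepsilon)$ onto the convex hull of $\Gamma$. In particular, $a(\cdot)$ is Lipschitz and $|a'|\le|x'|$. The preceding discussion thus applies to every piece of length at most a small constant $c_1$.

Differentiating $x=a+\varepsilon\nu_a$, we get $a'+\varepsilon\nu_a'=T\nu_a^\perp$. If $a(\varepsilon)$ is interior to a segment of $\Gamma$, then $\nu_a'=0$ and $a'=T\nu_a^\perp$. At almost all other radii $a'=0$, because $a(\varepsilon)$ lies in a set of length zero. There $\nu_a$ turns towards $\nu_b$ at the rate $T/\varepsilon$. The same holds for $b$. This proves (3.12), where $k$ counts the nearest points that are not interior to segments of their traces.

Call a maximal segment of $\Gamma$ *long* if its length is at least $r^n$. By (∗) and concavity, long segments have distinct normals in $\mathcal N_n$, so there are at most $Cn^p$ of them. Each is traversed once, since $a(\cdot)$ is monotone. By (∗), each complementary subarc has length at most $Cr^n$. Define $\tilde k$ in the same way as $k$, but using only long segments. The speed on segments is $T$, and (3.13) follows. ∎

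The corners in $\Omega$ lie on countably many such curves. Across each of them, $\nabla u_F$ has a jump of size $|a-b|$. Hence
$$d\mu_F\ge2\varepsilon T\,d\varepsilon\quad\text{along the corner curves.}\tag{3.14}$$

**Lemma 3.9 (Passing from $P$ to $F$).** *Let $n$ be good and large.*

*(i) Corners of $F$ with radius in $J$ and $d\ge2$ have speed at most $Q=4r^{-2\eta n}$.*

*(ii) Formula (3.9) holds when $\Phi$ is defined using the corners of $F$.*

*Proof.* (i) Otherwise the corner is $\beta$-sharp for $\beta=r^{2\eta n}$. Follow its curve backwards over an interval of radii of length $\beta$. By (3.12), it stays $\beta$-sharp. It can be continued as long as it stays in a compact subset of $\Omega$.

By Lemma 3.5, the points $x,a,b$ move by $O(\beta)$, so the curve exists on the whole interval. Its direction is orthogonal to $b-a$, and thus almost constant. Its speed is at least $2/\beta$. Hence $x$ moves by at least $1$, a contradiction.

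(ii) Fix $n$ and let $P\to F$. Since $f(\alpha)\le C\alpha^2T$, the corners with $\alpha\le2s$ contribute $O(s^2)$ in $L^1(J)$, both for $P$ and for $F$. So we may insert in both sums a continuous cutoff in $\alpha$ which vanishes for $\alpha\le s$.

Near a point with a single nearest point in $F$, the truncated sums vanish. Near a corner of $F$, only the curve $\delta_a=\delta_b$ contributes. The bi-Lipschitz argument of Lemma 3.8 applies uniformly to $P$. It gives exactly one corresponding point of each radius, and this point converges to $x(\varepsilon)$, together with its nearest points. Finitely many such neighborhoods cover $\{d\ge1,\ \delta_F\in J\}$. Thus the truncated sums converge boundedly almost everywhere, and (3.9) passes to the limit. ∎

*Proof of Theorem 2.4(c).* Let $n\to\infty$ through good values, and put
$$t=q^{n/10},\qquad t_1=c_1/Q,\qquad L=\lfloor\gamma n/100\rfloor.$$
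By the choice of $\eta$, the following four quantities tend to zero:
$$n^pQ^3q^L,\qquad n^pr^{-3L}\,t/t_1,\qquad q^nt^{-5},\qquad n^pQ^3r^nt^{-2}.\tag{3.15}$$
We first find an interval of length $t$ on which almost no function $\tilde k$ jumps.

*Most corners are copies of a few.* Let $\delta_F(x)\in J$. Take $w\in W(r^{n-L})$ such that $r^{-n}K_w$ contains a nearest point of $x$. Write $r_w=r^{n-L'}$, where $L-\max\ell_i<L'\le L$. We call $x$ *deep* if $B(x,3)\subset r^{-n}S_wO$.

In the disc $B(x,3)$ around a deep point, $F$ coincides with an isometric copy of $F^{(L')}$. By Proposition 3.1(i), applied in each piece, the points that are not deep are covered by $Cq^L/\omega$ unit discs.

By (3.1), (3.14) and Markov's inequality, we can choose $\varepsilon_1$ in the left half of $J$ so that the following sums over corners of radius $\varepsilon_1$ satisfy
$$\omega\sum_{\Omega}T\le C,\qquad \omega\sum_{\Omega,\ \text{not deep}}T\le Cq^L,\qquad \sum_{\Omega^{(L')}}T\le Cr^{-2L}\ \text{ for each }L'.\tag{3.16}$$

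Let $\mathcal C$ be the family of corners of radius $\varepsilon_1$ with $d\ge3$. By (3.12) and Lemma 3.9(i), their curves exist on $J_1=[\varepsilon_1,\varepsilon_1+t_1]$ and have length at most $c_1$. Along them, $T$ is nonincreasing and at most $Q$. Conversely, every corner with radius in $J_1$ and $d\ge4$ lies on one of these curves. By (3.5) and Lemma 3.9(ii), formula (3.9) holds for $\varphi$ supported in $J_1$ with
$$\Phi=\omega\sum_{\mathcal C}f(\alpha).$$

Call a member of $\mathcal C$ *principal* if it is deep and $T(\varepsilon_1)\ge r^L$. By (3.16), the principal corners perform at most $Cr^{-3L}$ motions up to congruence. So their functions $\tilde k$ jump at no more than $Cn^pr^{-3L}$ radii in total. The other members of $\mathcal C$ satisfy
$$\omega\sum T(\varepsilon_1)^3\le CQ^2q^L+Cr^{2L}\le CQ^2q^L,$$
and each of them has at most $Cn^p$ jumps.

Take $\lfloor t_1/t\rfloor$ disjoint intervals of length $t$ in $J_1$. By (3.15), at least half of them contain no jump of a principal corner. By averaging, one of these intervals, $I$, satisfies
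$$\omega\sum_{\tilde k\text{ jumps in }I}T(\varepsilon_1)^3\le Cn^pQ^2q^L\,t/t_1=o(t).\tag{3.17}$$

*Comparison of derivatives.* Let $\mathcal C'$ consist of the members of $\mathcal C$ whose $\tilde k$ is constant on $I$. Put $\Psi=\omega\sum_{\mathcal C'}\tilde kT^3$. We have $f'(\alpha)=T^2$ and $dT/d\alpha=(1+T^2)/2$. The sums may be differentiated termwise, by (3.16) and $T\le Q$. From (3.12), (3.13), (3.15) and (3.17), we get
$$-\varepsilon\Phi'=\Psi+e_1,\qquad -\varepsilon\Psi'=\tfrac32\,\omega\sum_{\mathcal C'}\tilde k^2(T^3+T^5)+e_2,$$
where $\int_I(|e_1|+|e_2|)=o(t^2)$.

Let $\chi\ge0$ be a standard bump function on $I$ with integral one. Write
$$\langle X\rangle=\int\chi\cdot\omega\sum_{\mathcal C'}X\,d\varepsilon,\qquad \sigma=m\int\chi\,\varepsilon^{-D}d\varepsilon.$$
The number $\sigma$ is bounded above and below. We apply (3.9) with $\varphi=\varepsilon\chi$ and with $\varphi=\varepsilon(\varepsilon\chi)'$. We also apply (3.2) with $\varphi=\chi/\varepsilon$, together with (3.14). The results are
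$$\langle\tilde kT^3\rangle=(D-1)\sigma+o(1),$$
$$\tfrac32\langle\tilde k^2(T^3+T^5)\rangle=D(D-1)\sigma+o(1),$$
$$\langle T\rangle\le\tfrac12\sigma+o(1).$$
Now $\tilde k^2\ge\tilde k$, and $\langle\tilde kT^3\rangle^2\le\langle T\rangle\langle\tilde k^2T^5\rangle$ by the Cauchy–Schwarz inequality. In the limit,
$$D(D-1)\ge\tfrac32(D-1)+3(D-1)^2.$$
Dividing by $D-1>0$ gives $D\le3/4$, a contradiction. ∎

## 4. Application to classes of self-similar sets

For connected sets we need a bound on the number of passages through $K$. Its proof is in Section 5.

**Proposition 4.1 (Arcs crossing an annulus).** *Let $K$ be connected, and let $R\le1$. Suppose that $\gamma_1,\dots,\gamma_l$ are disjoint arcs in $\mathbb R^2\setminus K$ crossing the annulus $R<|y-z|<3R$. Suppose that each $\gamma_j$ is joined to a point $a_j\in K$, with $\big||a_j-z|-2R\big|\le R/2$, by a path in the annulus which misses the other arcs. Then $l$ is bounded by a constant independent of $z$ and $R$.*

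*Proof of Theorem 2.1.* Suppose that $K$ is Minkowski measurable. Cases 1 and 2 contradict Theorem 2.4(b). In the other cases, we use part (a) to contradict part (c).

Fix $z\in K\cap O$, and let $w_j$ be the initial words of an address of $z$. For an inner peak $x$, the points $x_j=S_{w_j}x$ are inner peaks tending to $z$. Their radii lie in $r^{\mathbb Z}\delta_K(x)$.

*Case 3.* It suffices to show that some $\delta_K(x_j)$ is the inradius of a hole. Take $B=B(z,4R)$ so small that $\overline B\setminus K\subset U$, and consider only the $x_j\in B(z,R/2)$.

There are no necks in $B$. A peak of radius $\varepsilon$ is isolated in $\{\delta_K\ge\varepsilon\}$. Near a regular point of radius $\varepsilon$, this set is a Lipschitz epigraph. So, apart from isolated points, $B\cap\{\delta_K\ge\varepsilon\}$ is a surface with boundary, whose interior is $B\cap\{\delta_K>\varepsilon\}$. The interior of each of its components is connected and dense in that component.

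It follows that a component of $\{\delta_K\ge\varepsilon\}$ contained in $B$ has only one peak. Indeed, given two peaks in it, take the largest level at which they lie in one component. They are joined by a path in the interior of that component, which contradicts maximality. The maximum of $\delta_K$ on such a component is attained at its peak.

Let $C_j(\varepsilon)$ be the component of $\{\delta_K\ge\varepsilon\}$ containing $x_j$. If $C_j(\varepsilon)\subset B$ for all $\varepsilon>0$, the union of these sets is a hole with inradius $\delta_K(x_j)$, as required.

Otherwise, let $\varepsilon_j$ be the largest level with $C_j(\varepsilon_j)\not\subset B$. By the description above, a path in $\{\delta_K>\varepsilon_j\}$ leads from $x_j$ across the annulus $R<|y-z|<3R$. It lies in $C_j:=C_j(\varepsilon)\subset B$ for some $\varepsilon>\varepsilon_j$, and it contains a crossing arc $\gamma_j$. Two such components are nested or disjoint, and each has one peak. So the $C_j$ are disjoint.

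Join a point $y_j\in\gamma_j$ on the middle circle to a nearest point of $K$. The segment has length at most $\delta_K(x_j)<R/2$. It misses every other $C_i$, since $\delta_K$ increases along it towards $y_j$. By Proposition 4.1, this alternative occurs for only finitely many $j$.

*Case 4.* We first show that a point $y\in K$ lies on the boundary of only finitely many holes. Given $l\ge2$ such holes, take a small annulus centered at $y$ which is crossed by an arc in each of them. Join each arc to $K$ along the middle circle, staying inside its hole. Proposition 4.1 bounds $l$.

Since $K$ is connected, the boundary of every hole is connected. If this boundary contains no overlap point, it lies in a single $K_i$. The hole is then the image of a larger hole under $S_i$. By iteration, every hole is an image under some $S_w$ of one of finitely many holes. So Case 3 applies.

*Case 5.* We claim that there are finitely many maps $S_v^{-1}S_w$ with $v,w\in W(r^j)$ and $\operatorname{dist}(K_v,K_w)\le2r^j$. If the pieces are disjoint, let $i\le j$ be the first index at which their ancestors in $W(r^i)$ are disjoint. By finite type, these ancestors have finitely many relative positions. Their distance is therefore at least $cr^i$. So $j-i$ is bounded, and the claim follows.

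Replace a given inner peak by a copy $x$ close to $z$. Choose $j$ with $r^{j+1}<\delta_K(x)\le r^j$, and $v\in W(r^j)$ such that $K_v$ contains a nearest point of $x$. The compact set
$$\{y:\ \delta_K(y)\ge r^{j+1},\ \operatorname{dist}(y,K_v)\le r^j\}$$
contains $x$ and lies in $U$. It has no necks, so it has finitely many peaks. By the claim, there are finitely many possibilities for this set and its nearest points, up to the similarity $S_v$. Thus the radii of inner peaks form finitely many classes modulo $r^{\mathbb Z}$, contradicting (c). ∎

## 5. Proofs of auxiliary statements

*Proof of Proposition 3.1.* (i) Each point of the set lies within $\Lambda s$ of a piece $K_w$, $w\in W(s)$, whose distance from $\mathbb R^2\setminus O$ is at most $2\Lambda s$. Fix a word $u$ with $K_u\subset O$. If $w=vuv'$, this distance is at least $cr_v$. So $u$ does not occur among the first $c\log(1/s)-C_\Lambda$ letters of $w$.

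In the Bernoulli measure with weights $r_i^D$, this event has probability at most $C_\Lambda s^\gamma$ for some $\gamma>0$. Each $w\in W(s)$ has probability at least $cs^D$. This proves (i).

(ii) If $N_n$ is the number of such words, then $y_n=r^{nD}N_n$ satisfies
$$y_n=\sum_ir_i^Dy_{n-\ell_i}.$$
By the discrete renewal theorem, $y_n\to(\sum\ell_ir_i^D)^{-1}>0$.

(iii) By (i), $A(K_\varepsilon\setminus U)=O(\varepsilon^{2-D+\gamma})$. The sets $S_iU$ are disjoint, and by (1.1),
$$A(K_\varepsilon\cap S_iU)=r_i^2A(K_{\varepsilon/r_i}\cap U).$$
The rest of $K_\varepsilon$ lies in $\bigcup_iS_i(K_{\varepsilon/r_i}\setminus U)$. Hence $v(\varepsilon)=\varepsilon^{D-2}A(K_\varepsilon)$ satisfies
$$v(\varepsilon)=\sum_ir_i^Dv(\varepsilon/r_i)+O(\varepsilon^\gamma).$$
So $v(r^n\varepsilon)$ satisfies the recurrence in (ii) with an exponentially small error, uniformly for $\varepsilon\in[r,1]$. Since $\gcd(\ell_i)=1$, the recurrence has the simple characteristic root $1$, and all its other roots have modulus less than $1$. Thus $v(r^n\varepsilon)$ converges uniformly and exponentially fast. Its limit is $M$. Decreasing $\gamma$, we get (iii). ∎

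*Proof of Proposition 3.3.* Suppose that the statement fails for every $\kappa=1/j$, $j\geq5$, with $\mathcal N$ the finite set of outer normals to those sides of $\operatorname{conv}K$ which have length at least $1/j$. Normalize the $j$-th counterexample by a similarity, so that $s=1$ and one of its pairs is $(0,e_2)$.

The empty discs have radius $j$. So every point $y$ of the normalized set satisfies $y\cdot e_2\le|y|^2/2j$, and every base point in $B(0,1)$ lies within $2/j$ of the horizontal axis. Along a subsequence, the base points therefore accumulate on every point of a segment $\Sigma\subset B(0,1)$ of this axis.

Boundedly many normalized pieces $g_{j,i}K$ meet $B(0,2)$. Along a further subsequence, their number is fixed and the similarities $g_{j,i}$ converge to similarities $g_i$. The closed sets $g_iK$ lie in the closed lower half-plane and cover $\Sigma$. Shrinking $\Sigma$ finitely many times, we may assume that each $g_iK$ either contains $\Sigma$ or misses it.

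Suppose that $g_iK\supset\Sigma$. Then $g_i^{-1}\Sigma\subset K$ lies in a side of $\operatorname{conv}K$, whose normal belongs to $\mathcal N$ for large $j$. The piece $g_{j,i}K$ contains the segment $\Sigma_{j,i}=g_{j,i}g_i^{-1}\Sigma$ and lies below its line. Moreover, $\Sigma_{j,i}\to\Sigma$.

Choose base points $a_*$ tending to the midpoint of $\Sigma$, and let $(a,\nu)$ be a pair with $|a-a_*|\le1/j$. For large $j$, the point $a$ belongs to one of the pieces just described. It is a nearest point of this piece to $a+\nu$. The projection of $a+\nu$ onto the supporting line falls in $\Sigma_{j,i}$, so this projection is the unique nearest point. Hence it equals $a$, and $\nu$ is the outer normal of the line. The conclusion thus holds for large $j$, a contradiction. ∎

*Proof of Proposition 3.4.* Each $R_i$ acts on arguments by $\theta\mapsto\pm\theta+\theta_i$. So the arguments of the vectors in $\mathcal N_n$, and the angles in the definition of a good scale, are integer combinations of $p$ fixed real numbers, with coefficients $O(n)$. The fixed numbers are $\pi$, the $\theta_i$, and the arguments of the vectors in $\mathcal N$. This proves the first statement.

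Suppose that no large integer is good. Fix an integer $\Lambda\ge3/\eta$, and put $n_j=\Lambda^jn$ for $j=0,\dots,p$. There are combinations $\vartheta_j\in[r^{2n_j},r^{\eta n_j}]$, all with coefficients $O(n)$. They satisfy $0<\vartheta_{j+1}\le r^n\vartheta_j$.

Their $p+1$ coefficient vectors in $\mathbb Z^p$ are linearly dependent. By Cramer's rule, $\sum z_j\vartheta_j=0$ for some integers $z_j=O(n^p)$, not all zero. For large $n$, the first nonzero term exceeds the sum of the others in absolute value. This is a contradiction. ∎

*Proof of Proposition 4.1.* Choose $c$ so that the pieces $K_w$, $w\in W(cR)$, have diameter less than $R/2$. Boundedly many of them meet the annulus. A piece containing $a_j$ is connected, lies in the annulus and misses all the arcs. It therefore lies in one of the sectors into which the arcs divide the annulus, and $\gamma_j$ must be a side of that sector. A sector has at most two sides, so each piece serves at most two indices $j$. ∎

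## 6. Conclusions and perspectives

The planar conjecture remains open for sets of dimension greater than one which have no inner necks and whose inner peaks have radii dense modulo $r^{\mathbb Z}$. We do not know whether these two properties can hold together. A peak and a junction produce jumps of opposite signs in the second derivative of the area. Our argument needs an interval of radii on which they cannot cancel.

In $\mathbb R^d$, two balls that touch at radius $\varepsilon_0$ overlap in a volume of order $(\varepsilon-\varepsilon_0)^{(d+1)/2}$. For $d\ge3$, the second derivative of this volume is bounded. The argument of Lemma 3.2 is therefore specific to the plane.
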